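\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ub}{{\bf u}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}

\begin{document}

\title{Elementary proofs of regularity bounds for Koszul cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Conca and Murai on the Castelnuovo-Mumford regularity of the Koszul cycles $Z_t(I,M)$ over a polynomial ring $S$. In Theorem \ref{sub} we obtain the subadditivity of $\reg Z_t(I,S)$, for $\dim S/I\leq 1$, without appealing to results on the regularity of tensor products. In Theorem \ref{borel} we obtain the bound $\reg Z_t(I,S/J)\leq t(\reg I+1)+\reg S/J$ for Borel-fixed ideals by lifting cycles from a hyperplane. This argument needs no Gr\"obner bases, and it applies to all ideals of Borel type in every characteristic.
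\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a homogeneous ideal in a polynomial ring $S$ over a field $K$, and let $M$ be a finitely generated graded $S$-module. We write $Z_t(I,M)$ for the $t$-th module of cycles in the Koszul complex on minimal generators of $I$ with coefficients in $M$, and we abbreviate $Z_t(I,S)$ to $Z_t$.

Bounds on the regularity of these modules control the syzygies of Veronese rings, as in the work of Green \cite{G} and of Bruns, Conca and R\"omer \cite{BCR1,BCR2}. Conca and Murai \cite{CM} established two such bounds. The first, \cite[Thm.3.1]{CM}, is
\begin{equation}
\label{eq:sub}
\reg Z_{s+t}\leq \reg Z_s+\reg Z_t
\end{equation}
when $\dim S/I=0$ and $K$ has characteristic $0$ or $>s+t$. Lamei and Nemati \cite[Thm.3.4]{LN} extended it to $\dim S/I\leq 1$. The second, \cite[Thm.4.4]{CM}, is
\begin{equation}
\label{eq:borel}
\reg Z_t(I,S/J)\leq t(\reg I+1)+\reg S/J
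\end{equation}
when $I$ and $J$ are Borel-fixed and $K$ has characteristic $0$. It was announced in \cite[Thm.3.8]{BCR2}. We prove both inequalities using only textbook properties of regularity. In each case we apply the functor $Z_t(I,-)$ to one surjection and ask which cycles lift.

The proofs of Eq.\eqref{eq:sub} in \cite{CM,LN} realize $Z_{s+t}$ as a direct summand of $Z_s(I,Z_t)$, compare the latter module with $Z_s\otimes Z_t$, and then invoke the theorem of Caviglia \cite{C} and Eisenbud, Huneke and Ulrich \cite{EHU} on the regularity of tensor products. We keep the first step and replace the other two by a direct induction on projective dimension, in which the surjection is a free cover. This is a version for Koszul cycles of the classical argument that bounds the regularity of a tensor product of vector bundles, see \cite[Prop.1.8.9]{L}.

For Eq.\eqref{eq:borel} the saving is greater. The proof in \cite{CM} reduces to ideals generated in one degree, lets the Borel group act on the Koszul complex, and passes to the initial module of the cycles for a suitable term order. It then shows that the components of this module are Borel-fixed, bounds their generators, and applies the theorem of Eliahou and Kervaire \cite{EK}. We use none of these steps. We reduce modulo the last variable and observe that every cycle of large degree lifts, because it is a sum of products of cycles which visibly do. The $1$-cycles in these products, and the idea of multiplying by them, come from \cite[Prop.3.7]{BCR2} and \cite[Lemma 4.3]{CM}, where they serve to bound degrees of generators. Testing regularity on the last variable is the method of Bayer and Stillman \cite{BS}. Combining the two bounds the regularity directly, and gives Eq.\eqref{eq:borel} for the larger class of ideals of Borel type over any field.

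\section{Generalities}

Throughout, $S=K[x_1,\dots,x_n]$ with $K$ an arbitrary field, and $\mm=(x_1,\dots,x_n)$. Ideals are homogeneous and proper, and modules are graded and finitely generated. We have
$$\reg M=\sup\{i+j : H^i_\mm(M)_j\neq 0\},$$
with the conventions $\reg 0=-\infty$ and $\depth 0=\infty$. A module killed by $x_n$ has the same regularity over $S$ as over $K[x_1,\dots,x_{n-1}]$. We use the following standard facts, see \cite[Sect.20.5]{E} and \cite[Sect.1]{CH}.

\begin{itemize}
\item[(R1)] $M$ is generated in degrees $\leq \reg M$. If $M$ has finite length, then $\reg M$ is its top degree. If $G\to M$ is a minimal free cover with kernel $N$, then $\reg G\leq \reg M$ and $\reg N\leq \reg M+1$.
\item[(R2)] If $0\to A\to B\to C\to 0$ is exact, then
\begin{align*}
\reg A&\leq \max\{\reg B,\ \reg C+1\},\\
\reg B&\leq \max\{\reg A,\ \reg C\},\\
\reg C&\leq \max\{\reg A-1,\ \reg B\}.
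\end{align*}
\item[(R3)] If $x$ is a linear form and $0:_Mx$ has finite length, then
$$\reg M=\max\{\reg (0:_Mx),\ \reg M/xM\}.$$
\end{itemize}

Let $f_1,\dots,f_m$ be minimal homogeneous generators of $I$, taken to be monomials if $I$ is a monomial ideal. Let $F$ be the free module with basis $e_1,\dots,e_m$, where $\deg e_i=\deg f_i$. The Koszul complex $K(I,M)=\bigwedge^\bullet F\otimes M$ has differential $\phi$, determined by $\phi(e_i)=f_i$ and the Leibniz rule. Its terms, cycles, boundaries and homology are denoted by $K_t(I,M)$, $Z_t(I,M)$, $B_t(I,M)$ and $H_t(I,M)$; they are zero for $t<0$. For $\ub\subset\{1,\dots,m\}$, let $e_\ub$ be the product of the $e_i$ with $i\in\ub$, in increasing order. The functor $Z_t(I,-)$ is left exact, and the Leibniz rule gives $Z_s\cdot Z_t(I,M)\subset Z_{s+t}(I,M)$.

The next lemma is \cite[Lemma 2.4]{BCR2}. It is needed only in Section \ref{sec:sub}. We include a proof, by the usual comultiplication of the exterior algebra.

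\begin{lem}
\label{split}
If $\binom{s+t}{s}\neq 0$ in $K$, then $Z_{s+t}(I,M)$ is a direct summand of $Z_s(I,Z_t(I,M))$.
\end{lem}

\begin{proof}
Let $E$ be the exterior algebra of $F\oplus F$, with generators $e_i'$ and $e_i''$ and bigraded pieces $E_{s,t}=\bigwedge^sF\otimes\bigwedge^tF$. Let $\phi'$ and $\phi''$ be the antiderivations with $\phi'(e_i')=\phi''(e_i'')=f_i$ and $\phi'(e_i'')=\phi''(e_i')=0$. Their common kernel on $E_{s,t}\otimes M$ is $W=Z_s(I,Z_t(I,M))$.

Define algebra maps $\Delta:\bigwedge^\bullet F\to E$ and $\mu:E\to\bigwedge^\bullet F$ by $\Delta(e_i)=e_i'+e_i''$ and $\mu(e_i')=\mu(e_i'')=e_i$. The identities
$$\phi'\Delta=\Delta\phi=\phi''\Delta,\qquad \phi\mu=\mu(\phi'+\phi'')$$
hold on generators, hence everywhere by the Leibniz rule. Tensor them with $M$. Since $\phi'$ and $\phi''$ are bihomogeneous, the component $\Delta_{s,t}$ of $\Delta$ maps $Z_{s+t}(I,M)$ to $W$, and $\mu$ maps $W$ to $Z_{s+t}(I,M)$. For $\#\ub=s+t$, the element $\Delta_{s,t}(e_\ub)$ is a sum of $\binom{s+t}{s}$ products, each sent to $e_\ub$ by $\mu$. So $\mu\Delta_{s,t}$ is multiplication by $\binom{s+t}{s}$.
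\end{proof}

\section{The case of dimension at most $1$}
\label{sec:sub}

This section is devoted to the following statement, which contains Eq.\eqref{eq:sub} as well as \cite[Prop.3.2]{CM}.

\begin{thm}
\label{sub}
Suppose that $\dim S/I\leq 1$ and that $\binom{s+t}{s}\neq 0$ in $K$, as happens in characteristic $0$ or $>s+t$. If $\depth M>\dim S/I$, then
$$\reg Z_{s+t}(I,M)\leq \reg Z_s+\reg Z_t(I,M).$$
In particular, $\reg Z_{s+t}\leq \reg Z_s+\reg Z_t$.
\end{thm}

The main step holds in every characteristic.

\begin{prop}
\label{coeff}
Suppose that $\delta=\dim S/I\leq 1$ and $\depth M>\delta$. Then, for every $t$,
$$\depth Z_t(I,M)>\delta\quad\mbox{ and }\quad \reg Z_t(I,M)\leq \reg Z_t+\reg M.$$
\end{prop}

\begin{proof}
Set $Z=Z_t(I,M)$. It is the kernel of a map between direct sums of shifts of $M$, so $\depth Z\geq\min\{2,\depth M\}>\delta$.

For the second inequality we use induction on the projective dimension of $M$. If $M$ is free, then $Z=Z_t\otimes M$ and equality holds. Otherwise take a minimal free cover $G\to M$. Its kernel $N$ has smaller projective dimension, and $\depth N\geq\depth M$. Let $Q\subset Z$ be the submodule of cycles that lift to $Z_t(I,G)$. The exact sequence
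$$0\to Z_t(I,N)\to Z_t(I,G)\to Q\to 0,$$
together with (R1), (R2) and the induction hypothesis, gives
$$\reg Q\leq \reg Z_t+\max\{\reg N-1,\ \reg G\}\leq \reg Z_t+\reg M.$$

Boundaries lift, and $f_iz=\phi(e_iz)$ for $z\in Z$. Thus $I$ kills $Z/Q$, and so $H^i_\mm(Q)\to H^i_\mm(Z)$ is surjective for $i>\delta$. For $i\leq\delta$ we have $H^i_\mm(Z)=0$. Therefore $\reg Z\leq\reg Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
By Proposition \ref{coeff}, the module $Z_t(I,M)$ has depth $>\dim S/I$, so the proposition applies to it in turn. With Lemma \ref{split} we get
$$\reg Z_{s+t}(I,M)\leq\reg Z_s(I,Z_t(I,M))\leq \reg Z_s+\reg Z_t(I,M).$$
The last assertion is trivial for $I=0$. For $I\neq 0$ we have $\depth S>\dim S/I$, and we take $M=S$.
\end{proof}

\section{Borel-fixed ideals}

Following \cite{HPV}, a monomial ideal $I$ is {\em of Borel type} if
$$I:x_k^\infty=I:(x_1,\dots,x_k)^\infty\quad\mbox{ for } k=1,\dots,n.$$
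As is well known, Borel-fixed monomial ideals have this property in every characteristic. Indeed, let $wx_k^a\in I$, where $w$ is a monomial not divisible by $x_k$, and let $i<k$. The substitution $x_k\mapsto x_k+x_i$ preserves $I$, so $w(x_k+x_i)^a\in I$ and hence $wx_i^a\in I$.

For $n\geq 1$, put $x=x_n$ and $S'=K[x_1,\dots,x_{n-1}]$, and let $\nn$ be the maximal homogeneous ideal of $S'$. For a monomial ideal $I$ put $I'=I\cap S'$, so that $S/(I+(x))=S'/I'$.

\begin{lem}
\label{section}
If $I$ is of Borel type, then so is $I'$. Moreover $\reg S'/I'\leq\reg S/I$, and $(I:x)/I$ vanishes in degrees $>\reg S/I$.
\end{lem}

\begin{proof}
For the first assertion, intersect the defining equalities for $k<n$ with $S'$. The equality for $k=n$ shows that $(I:x)/I$ has finite length, and the rest is (R3).
\end{proof}

Now let $I$ and $J$ be of Borel type, and fix an integer $d>\reg S/I$. Thus $d\geq 1$ and $\deg f_i\leq d$ for all $i$. Put $M=S/J$ and $M'=M/xM=S'/J'$, and let
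$$\pi:Z_t(I,M)\to Z_t(I,M')$$
be reduction modulo $x$. Let $U=\{i : x \mbox{ divides } f_i\}$. The $f_i$ with $i\in U$ kill $M'$, and the others are the minimal generators of $I'$. Hence
\begin{equation}
\label{eq:dec}
Z_t(I,M')=\bigoplus_{\ub\subset U}e_\ub\cdot Z_{t-\#\ub}(I',M').
\end{equation}
For $\ub\subset U$ set
$$c(\ub)=\sum_{i\in\ub}(d+1-\deg f_i)=(d+1)\,\#\ub-\deg e_\ub\geq 0.$$

\begin{lem}
\label{lift}
For every $\ub\subset U$, the image of $\pi$ contains $e_\ub\cdot\nn^{c(\ub)}Z_{t-\#\ub}(I',M')$.
\end{lem}

\begin{proof}
The module in question is spanned by the products $\big(\prod_{i\in\ub}v_ie_i\big)z$, where $v_i\in S'$ is a monomial of degree $d+1-\deg f_i$ and $z\in Z_{t-\#\ub}(I',M')$. It suffices to lift each factor to a cycle.

The inclusion $S'/J'\subset S/J$ makes $K(I',M')$ a subcomplex of $K(I,M)$. So $z$ is its own lift.

The monomial $v_if_i/x$ has degree $d$ and lies in $I:x$. By Lemma \ref{section} it lies in $I$, so it equals $\phi(w_i)$ for some $w_i\in F$. Then $v_ie_i-xw_i$ belongs to $Z_1$ and lifts $v_ie_i$.
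\end{proof}

\begin{thm}
\label{borel}
Let $K$ be any field, and let $I\neq 0$ and $J$ be ideals of Borel type, for instance Borel-fixed ideals. Then, for every $t\in\N$,
$$\reg Z_t(I,S/J)\leq t(\reg I+1)+\reg S/J.$$
\end{thm}

\begin{proof}
We allow $I=0$ and show by induction on $n$ that, for all $t$,
$$\reg Z_t(I,S/J)\leq t(d+1)+r\quad\mbox{ whenever } d>\reg S/I \mbox{ and } r\geq\reg S/J.$$
The theorem is the case $d=\reg I$, $r=\reg S/J$. For $n=0$ we have $I=J=0$ and the claim is clear. Let $n\geq 1$, keep the notation above, and set $Z=Z_t(I,M)$ and $R=t(d+1)+r$.

By Lemma \ref{section} the induction hypothesis applies to $I'$ and $J'$ with the same $d$ and $r$. For $\ub\subset U$ it gives
$$\reg Z_{t-\#\ub}(I',M')\leq (t-\#\ub)(d+1)+r=R-\deg e_\ub-c(\ub).$$
In view of Eq.\eqref{eq:dec}, this has two consequences. First, $\reg Z_t(I,M')\leq R$. Second, by (R1), the elements of degree $\geq R$ in the summand indexed by $\ub$ lie in $e_\ub\cdot\nn^{c(\ub)}Z_{t-\#\ub}(I',M')$. By Lemma \ref{lift}, the map $\pi$ is therefore surjective in degrees $\geq R$.

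Next, Lemma \ref{section} shows that $0:_Mx$ vanishes in degrees $>r$. Hence, for every $j$,
\begin{equation}
\label{eq:tors}
K_j(I,0:_Mx)\mbox{ vanishes in degrees }>jd+r.
\end{equation}
Let $g\in\ker\pi$ be homogeneous of degree $>R$. Then $g=xh$ with $h\in K_t(I,M)$ of degree $\geq R$, and $\phi(h)\in K_{t-1}(I,0:_Mx)$. Since $R>(t-1)d+r$, Eq.\eqref{eq:tors} forces $\phi(h)=0$. Thus $g\in xZ$.

We have shown that in the exact sequence induced by $\pi$,
$$0\to A\to Z/xZ\to Z_t(I,M')\to C\to 0,$$
one has $\reg A\leq R$, $\reg Z_t(I,M')\leq R$ and $\reg C\leq R-1$. So $\reg Z/xZ\leq R$ by (R2). Finally, $0:_Zx$ is contained in $K_t(I,0:_Mx)$, so it vanishes in degrees $>R$ by Eq.\eqref{eq:tors}. Now (R3) gives $\reg Z\leq R$.
\end{proof}

The bound on Koszul homology in \cite[Cor.4.5]{CM} extends to the same generality, by the argument given there.

\begin{cor}
Under the hypotheses of Theorem \ref{borel},
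$$\reg H_t(I,S/J)\leq (t+1)(\reg I+1)+\reg S/J-2.$$
\end{cor}

\begin{proof}
Put $M=S/J$ and $R_t=t(\reg I+1)+\reg M$. Since $\reg K_{t+1}(I,M)\leq R_{t+1}-1$, Theorem \ref{borel} and (R2) give $\reg B_t(I,M)\leq R_{t+1}-1$. A second application of (R2) gives $\reg H_t(I,M)\leq\max\{R_{t+1}-2,R_t\}=R_{t+1}-2$.
\end{proof}

\begin{rem}
Theorem \ref{borel} does not extend to all monomial ideals, even for $J=0$: see the examples with $t=2$ in \cite[Sect.2]{CM}. We do not know whether the assumption on $\binom{s+t}{s}$ in Theorem \ref{sub} is necessary. It enters only through Lemma \ref{split}.
\end{rem}

\end{document}
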